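\documentclass[english]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{{\mathbf Z}}
\newcommand{\Q}{{\mathbf Q}}
\newcommand{\C}{{\mathbf C}}
\newcommand{\CP}{\mathbf{P}^1}
\newcommand{\PP}{\mathbf{P}^2}
\newcommand{\FF}{\mathbf{F}}
\renewcommand{\d}{\mathrm{d}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\diag}{diag}

\newtheorem{prop}{Proposition}[section]
\newtheorem{rk}[prop]{Remark}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{defn}[prop]{Definition}
\newtheorem{thm}[prop]{Theorem}

\title[Counting Hitchin systems]
{The number of meromorphic Hitchin systems of given dimension on the projective line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We count the types, in the sense of Sakai, of Hitchin systems of dimension $2g$ on the projective line, with poles of arbitrary number, order and ramification. The logarithm of their number is asymptotic to $g(\ln\log^*g)^2/(2\ln g\,\log^*g)$, where $\log^*$ is the iterated logarithm. We also show that the logarithm of the number of Oshima's fundamental Fuchsian spectral types with $2g$ accessory parameters is asymptotic to $3\pi^4g/(32\ln^3g)$.
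\end{abstract}

\maketitle

\section{Introduction}

In this paper we determine how fast the list of meromorphic Hitchin systems on $\CP$ grows with the dimension. These systems are the autonomous limits of the Painlev\'e equations and of their higher-dimensional analogues; see \cite{Boa} for a survey of their classification.

Let $z$ be the coordinate of $\C\subset\CP$. A meromorphic Higgs field $A(z)\d z$ has a spectral curve $\det(\zeta-A(z))=0$ in the plane $\C^2$, which carries the form $\omega=\d\zeta\wedge\d z$. One system has many presentations, of different ranks. Indeed, Nahm transformation exchanges the roles of $z$ and $\zeta$ \cite{AS}, and it may be composed with M\"obius transformations and rank one twists. What these presentations share is a rational surface, with the polar divisor of $\omega$ and a curve of genus $g$ disjoint from it. Following Sakai's classification \cite{Sak} of the case $g=1$, we call \emph{type} the resulting data in the Picard lattice of the surface (Definition \ref{def:type}). Our aim is to prove that the number $N(g)$ of types satisfies
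\begin{equation}\label{eq:main}
 \ln N(g)\ \sim\ \frac{g}{2\ln g}\cdot\frac{(\ln\log^*g)^2}{\log^*g}\qquad(g\to\infty).
\end{equation}
Here $\log^*t$ is the number of times one must apply $\ln$ to $t$ to reach a number $\leq1$.

For Fuchsian equations, the terminal cases of Katz's algorithm \cite{Katz} are Oshima's fundamental spectral types. There are four for $g=1$ \cite{Kos}, thirteen for $g=2$, and finitely many for each $g$ \cite{Osh}. K. Hiroe and T. Oshima \cite{HO} extended the finiteness to unramified irregular singularities. H. Kawakami, A. Nakamura and H. Sakai \cite{KNS}, \cite{Kaw} found forty Painlev\'e-type equations with $g=2$. As far as we know, earlier work gives finiteness statements and tables for small $g$, and the order of growth was not known even in the Fuchsian case.

Types are defined in Section \ref{sec:types}, and in Section \ref{sec:minimal} each type is brought to a minimal form. Sections \ref{sec:trees} and \ref{sec:local} bound the number of local structures at one pole; this is where $\log^*$ appears. In Section \ref{sec:construction} we construct many spectral curves of different types. Formula (\ref{eq:main}) is Theorem \ref{thm:main} of Section \ref{sec:count}, and the Fuchsian count is Theorem \ref{thm:fuchs} of Section \ref{sec:fuchs}.

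The description of irregular Hitchin systems by curves on blown-up ruled surfaces is due to M. Kontsevich and Y. Soibelman \cite{KS}, E. Rains \cite{Rai} and Sz. Szab\'o \cite{Sz}. The reduction of Section \ref{sec:minimal} is the classical method of Noether and Fano, and \cite{Rai} develops a reduction of this kind for Hitchin systems. Unramified local structures of fixed rank and pole order were enumerated by P. Boalch \cite{Boa2} by iterating the multiset construction. Our Lemma \ref{lem:z} is a weighted form of this recursion that allows for ramification.

\section{Spectral curves and their types}\label{sec:types}

In this section we define the objects to be counted. A \emph{spectral curve} is a reduced irreducible algebraic curve $C\subset\C^2$ other than a line $z=\mathrm{const}$.

Let $X$ be a smooth projective surface with a birational map to $\C^2$. We call $X$ \emph{admissible} if $\omega$ has no zeros on $X$. We then write $D=\sum_k\nu_kD_k$ for the polar divisor of $\omega$, so that $K_X=-D$, and call the $D_k$ \emph{polar components}. The blow-up $\pi$ of a point of $D$, with exceptional curve $E$, is admissible with polar divisor $\pi^*D-E$. On the other hand, $\omega$ vanishes on every divisor lying over a point outside $D$. So a birational morphism between admissible surfaces is a sequence of blow-ups at points of the successive polar divisors.

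A \emph{model} of $C$ is an admissible surface on which the strict transform of $C$, still denoted by $C$, is a curve disjoint from $D$. Models exist. Indeed, $\CP\times\CP$ is admissible, and blowing up a point of $C\cap D$ lowers $C\cdot D$ by the multiplicity of $C$ at that point.

\begin{lem}\label{lem:common}
Any two models of $C$ are dominated by a third one.
\end{lem}

\begin{proof}
Let $X,X'$ be models. A point of indeterminacy of $X\dashrightarrow X'$ is the image of a curve of $X'$. As $\omega$ does not vanish on this curve, the point lies on $D$. We blow it up and repeat until the map becomes a morphism.
\end{proof}

The arithmetic genus $g$ of $C$ on a model is therefore independent of the model. We call it the \emph{genus} of $C$. By adjunction,
$$
 K_X\cdot C=0,\qquad C^2=2g-2 .
$$
The Hitchin system attached to $C$ is the family of Jacobians of the curves in $|C|$, and has dimension $2g$; see \cite{KS}, \cite{Rai}, \cite{Sz}. This interpretation is not used in the proofs.

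\begin{defn}\label{def:type}
The \emph{lattice data} of a model consist of $\Pic(X)$ with its intersection form, the class of $C$, and the unordered family of the classes of the $D_k$ with their multiplicities $\nu_k$. A \emph{type} is a class of spectral curves for the equivalence relation generated by having models with isomorphic lattice data. We denote by $N(g)$ the number of types of genus $g$.
\end{defn}

Two spectral curves related by a birational map preserving $\omega$ have the same models, hence the same type. This applies to the Nahm transformation $(z,\zeta)\mapsto(\zeta,-z)$, to the twists $(z,\zeta)\mapsto(z,\zeta+f(z))$ with $f$ rational, and to the cotangent lifts of M\"obius transformations. Moving the blown-up points without changing their incidences and multiplicities does not change the type either.

\section{Minimal form of a spectral curve}\label{sec:minimal}

From now on $g\geq2$, so that $C$ is nef and $C^2>0$. Let $X$ be a model and $X\to Y$ a birational morphism, where $Y$ is either $\PP$ or a Hirzebruch surface $\FF_e$ with a chosen ruling of fibre class $F$. Then $Y$ is admissible. Let $C_Y,D_Y$ be the images of $C,D$. For each blown-up point $p$, possibly infinitely near, let $e_p$ be the total exceptional class and $m_p=C\cdot e_p$ the multiplicity of the curve at $p$. Omitting the blow-ups with $m_p=0$ leaves a model, so we may assume $m_p\geq1$. Write
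$$
 C_Y\equiv-\mu K_Y+\lambda F,
$$
with $\lambda=0$ if $Y=\PP$. On $\PP$ the degree of $C_Y$ is $3\mu$. On $\FF_e$ the \emph{rank} $n=C\cdot F$ equals $2\mu$, and $2\lambda\in\Z$. Note that $n\geq2$, as $g>0$.

We have $C+\mu K_X\equiv\lambda F+\sum(\mu-m_p)e_p$. Intersecting with $C$, and using $K_X\cdot C=0$, we get
\begin{equation}\label{eq:NF}
 2g-2=2\mu\lambda+\sum_pm_p(\mu-m_p),\qquad \sum_pm_p=\mu K_Y^2+2\lambda .
\end{equation}
For $Y=\FF_e$ these combine into
\begin{equation}\label{eq:cost}
 \sum_pm_p(n-m_p)=2g-2+2n^2 .
\end{equation}

\begin{prop}\label{prop:minimal}
The morphism $X\to Y$ can be chosen so that $\lambda\geq0$ and $m_p\leq\mu$ for all $p$. For such a choice $\mu\leq12g$, at most $18+4g/\mu+4g/\mu^2$ points are blown up, and $e\leq2+g/\mu^2$ if $Y=\FF_e$.
\end{prop}

\begin{proof}
Choose the morphism with $\mu$ minimal, and then with $\sum m_p$ minimal. If some $m_p$ exceeds $\mu$, then this happens at a proper point $p$ of $Y$. On $\PP$, blowing up $p$ gives a ruling of rank $3\mu-m_p<2\mu$. On $\FF_e$, the elementary transformation at $p$ keeps $\mu$ and replaces $m_p$ by $2\mu-m_p<m_p$. Both contradict the choice.

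On $\FF_e$, intersecting $C_Y$ with a section of square $-e$ gives $\mu(2-e)+\lambda\geq0$. So $\lambda<0$ would force $e\leq1$. For $e=0$ the other ruling would then have rank $2\mu+\lambda<2\mu$, and for $e=1$ the image in $\PP$ would have degree $3\mu+\lambda<3\mu$. Hence $\lambda\geq0$.

All terms in the first formula of (\ref{eq:NF}) are now non-negative. A non-zero term is at least $\mu/6$, so $\mu\leq12g$. Also $\lambda\leq g/\mu$, which gives the bound on $e$. By the same formula there are at most $4g/\mu$ points with $m_p\leq\mu/2$. By the second formula there are at most $18+4\lambda/\mu$ others.
\end{proof}

\section{Trees of infinitely near points}\label{sec:trees}

In this section we encode the blow-ups that separate a curve from the polar divisor. We start from an admissible surface on which the support of $D$ has simple normal crossings, and we blow up points of $C\cap D$ until none is left. Each centre $p$ lies on one or two polar components. Its exceptional curve $E_p$ is polar unless $p$ lies on a single polar component, of multiplicity one. In that case we call $p$ \emph{terminal}.

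The \emph{parent} of a centre $q$ is the latest centre $p$ such that $E_p$ is polar and its strict transform contains $q$. If there is none, $q$ is a \emph{root}. A child of $p$ lies on $E_p$ and possibly on one of the polar components through $p$. We record this by a \emph{label} with at most three values. The labels determine all incidences and all polar multiplicities. If $p$ is not terminal, then the final strict transforms of $C$ and $E_p$ are disjoint, so
\begin{equation}\label{eq:prox}
 m_p=\sum_{q\ \text{on}\ E_p}m_q\ \geq\sum_{q\ \text{child of}\ p}m_q .
\end{equation}
All the points in the first sum are descendants of $p$. Hence the leaves of the forest are exactly the terminal points, and their multiplicities determine all the others.

By a \emph{tree} $\tau$ we mean the isomorphism class of a centre together with all its descendants, their labels and their multiplicities. The one or two polar components through the top vertex are called \emph{old}, and the list of their polar multiplicities is the \emph{state} of $\tau$. Let $m(\tau)$ be the multiplicity of the top vertex, and $M(\tau)$ the sum of the multiplicities of all vertices.

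\begin{lem}\label{lem:code}
There is an absolute constant $c\geq1$ such that for every state, every $u\geq1$ and every $0<\beta\leq1$, the trees of this state satisfy
$$
 \sum_{m(\tau)=u}e^{-\beta M(\tau)}\leq(c/\beta)^{u+5}.
$$
\end{lem}

\begin{proof}
Call a vertex a \emph{corner} if it lies on two polar components, neither of them old. Summing the equalities (\ref{eq:prox}) over the non-terminal vertices gives
$$
 m(\tau)=\sum_{q\ \text{leaf}}m_q+\sum_{q\ \text{corner}}m_q .
$$
So if $\tau$ has $b$ leaves and $s$ corners, then $b+s\leq u$.

Let $\tau$ have $V$ vertices. The vertices below the top that lie on a given old component form a descending path. List the vertices in a depth-first order in which each of these paths occupies an interval. Record
\begin{enumerate}
 \item these two intervals, possibly empty;
 \item the positions of the corners, and their labels;
 \item for each leaf, the number of steps to climb in order to reach the parent of the next vertex;
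 \item the multiplicities of the leaves.
\end{enumerate}
These data determine $\tau$. Indeed, the labels met so far tell whether the current vertex is terminal. If it is not, then the next vertex is its child. If it is, then (3) locates the next vertex. The numbers in (3) have sum at most $V$, and those in (4) have sum at most $u$. So there are at most
$$
 V^4\cdot2^s\binom Vs\cdot\binom{V+b}b\cdot2^u
$$
records. Using $\binom Vs\leq e^{tV}t^{-s}$ with $t=\beta/4$ for both binomial coefficients, we bound this by $V^4e^{\beta V/2}(16e/\beta)^u$. As $M(\tau)\geq V$, it suffices to multiply by $e^{-\beta V}$ and to sum over $V$ and over the at most $u^2$ pairs $(b,s)$.
\end{proof}

We shall often use the following form of the multiset construction \cite[Chapter I]{FS}. Suppose that some objects have weights $0\leq w\leq e^{-\beta}$, where $0<\beta\leq1$. Give a finite multiset of objects the product of the weights of its members. Then the total weight of all finite multisets is
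\begin{equation}\label{eq:multiset}
 \prod\frac1{1-w}\leq\exp\Bigl(\frac2\beta\sum w\Bigr).
\end{equation}
For fixed $\beta$ and for $\theta\geq0$, set
$$
 Z(\theta)=\sup_{\text{states}}\ \sum_\tau e^{-\theta m(\tau)-\beta M(\tau)} .
$$

\begin{lem}\label{lem:z}
If $\theta\geq\ln(2c/\beta)$ then $Z(\theta)\leq(c/\beta)^5$. For every $\theta\geq0$,
$$
 Z(\theta)\leq\frac1\beta+\exp\Bigl(\frac6\beta Z(\theta+\beta)\Bigr).
$$
\end{lem}

\begin{proof}
The first claim follows from Lemma \ref{lem:code}. For the second, the trees with a single vertex contribute at most $1/\beta$. Any other tree $\tau$ is determined by the trees $\tau_i$ of the children of its top vertex. These form at most three multisets, one for each label, and each label fixes a state. By (\ref{eq:prox}),
$$
 \theta m(\tau)+\beta M(\tau)\geq\sum_i\bigl((\theta+\beta)m(\tau_i)+\beta M(\tau_i)\bigr).
$$
Now apply (\ref{eq:multiset}) three times.
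\end{proof}

\section{Number of local structures at a pole}\label{sec:local}

In this section $Y=\FF_e$, all multiplicities are at most $n/2$, and
\begin{equation}\label{eq:double}
 D_Y=2\sigma+\sum_a\nu_aF_a
\end{equation}
for a section $\sigma$ and distinct fibres $F_a$. Consider a fibre $F_a$ over which something is blown up, where we allow $\nu_a=0$. Every polar fibre is of this kind. Its \emph{local structure} consists of $\nu_a$, the multiset of the trees whose root lies on $F_a\setminus\sigma$, and the tree with root $F_a\cap\sigma$ if there is one. Its \emph{cost} is
$$
 \delta=\sum_{p\ \text{over}\ a}m_p(n-m_p).
$$
Let $T_n(\delta)$ be the number of local structures of rank $n$ and cost $\delta$. It is finite, and it vanishes for $n>2\delta$.

\begin{prop}\label{prop:local}
Put $\ell=\log^*\delta$. As $\delta\to\infty$ we have, uniformly in $n$,
$$
 \ln T_n(\delta)\leq(1+o(1))\sqrt{\delta/\ell}\ \ln\ell .
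$$
\end{prop}

\begin{proof}
Let $u$ be the sum of the multiplicities of the roots, and $M$ that of all points over $a$. We have $u\leq n$. Indeed, for $\nu_a>0$ all roots lie on strict transforms of $F_a$, and for $\nu_a=0$ there is only one root. Moreover $M$ is the part of $C_Y\cdot D_Y$ lying over $a$, so $\nu_an\leq M$, and $M\leq2\delta/n\leq\delta$. At the price of a factor $(\delta+1)^2$ we may thus fix $\nu_a$ and $u$. Set $\rho=\delta/(nu)$. Then
$$
 \rho\geq\tfrac12,\qquad M\leq2\rho u,\qquad u\sqrt\rho\leq\sqrt\delta .
$$
Throughout, $\delta$ and hence $\ell$ are large.

Suppose first that $\rho\geq400\ell$. Take $\beta=1/\rho$ and $\theta=8\ln\rho$. Lemma \ref{lem:code} gives $Z(\theta)\leq2c^6\rho^{-2}\leq\beta$. By (\ref{eq:multiset}), the logarithm of the number of structures is at most
$$
 \theta u+2\beta\rho u+4\ \leq\ 9u\ln\rho\ \leq\ 9\sqrt\delta\,\frac{\ln\rho}{\sqrt\rho}\ \leq\ \sqrt{\delta/\ell}\ \ln\ell .
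$$

Suppose now that $\rho<400\ell$. Fix $0<\varepsilon<\frac12$ and take
$$
 \beta=\frac{(1+\varepsilon)\ln\ell}{2\sqrt{\ell\rho}},\qquad\eta=\beta\rho ,
$$
so that $1/\ell\leq\beta\leq1$. We claim that
\begin{equation}\label{eq:tower}
 12Z(\eta)/\beta\leq\ln\delta .
\end{equation}
Let $\Lambda=\ln(2c/\beta)\leq\ln\ell+O(1)$, and let $j\geq0$ be the least integer with $\eta+j\beta\geq\Lambda$. Since $\eta(\Lambda-\eta)\leq\Lambda^2/4$, we have
$$
 j\leq1+\frac{\Lambda^2}{4\eta\beta}=1+\frac{\Lambda^2\,\ell}{(1+\varepsilon)^2\ln^2\ell}\leq\frac\ell{1+\varepsilon}.
$$
Put $y(\theta)=12Z(\theta)/\beta$. Lemma \ref{lem:z} gives $y(\eta+j\beta)\leq e^\ell$ and
$$
 y(\theta)\leq12\ell^2+12\ell\,e^{y(\theta+\beta)/2}\leq\exp\max\{y(\theta+\beta),\ell\}.
$$
Therefore $\log^*y(\eta)\leq j+1+\log^*\ell\leq\ell-2$. As $\log^*(\ln\delta)=\ell-1$, this proves (\ref{eq:tower}).

Call a point \emph{heavy} if $m_p>\varepsilon n$, and \emph{light} otherwise. The parent of a heavy point is heavy. A heavy point costs at least $\varepsilon n^2/2$, so there are at most $2\rho/\varepsilon=O(\ell/\varepsilon)$ of them. Their parents, labels and multiplicities can be chosen in $\exp O(\ell\varepsilon^{-1}\ln\delta)$ ways.

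Fix such a choice. The maximal light trees form $O(\ell/\varepsilon)$ multisets, one for each place of attachment, and each place fixes a state. By (\ref{eq:prox}) and the definition of the cost, these trees satisfy
$$
 \sum m(\tau)\leq u,\qquad\sum M(\tau)\leq\frac{\delta}{(1-\varepsilon)n}=\frac{\rho u}{1-\varepsilon}.
$$
By (\ref{eq:multiset}) and (\ref{eq:tower}), the logarithm of the number of structures is at most
$$
 \eta u+\frac{\beta\rho u}{1-\varepsilon}+O(\ell\varepsilon^{-1}\ln\delta)\ \leq\ \frac{1+\varepsilon}{1-\varepsilon}\sqrt{\delta/\ell}\ \ln\ell+O(\ell\varepsilon^{-1}\ln\delta).
$$
As $\varepsilon$ is arbitrary, the proposition follows.
\end{proof}

\section{Construction of spectral curves of different types}\label{sec:construction}

In this section we prepare the lower bound.

\subsection{An invariant of the type}

Fix $n\geq1$ with $n^2<g-1$. Call a class $F\in\Pic(X)$ on a model an \emph{$n$-ruling} if $F^2=0$, $K_X\cdot F=-2$ and $C\cdot F=n$. For such a class let
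$$
 \mathcal E=\{e\in\Pic(X):\ e^2=K_X\cdot e=-1,\ \ e\cdot F=0,\ \ 0<C\cdot e<n/2\}.
$$
The \emph{incidence matrix} is the matrix $(e\cdot D_k)_{e\in\mathcal E,\,k}$ with its zero columns deleted, up to permutations of rows and of columns.

\begin{lem}\label{lem:invariant}
A model has at most one $n$-ruling. Its existence and its incidence matrix depend only on the type.
\end{lem}

\begin{proof}
Uniqueness is the Castelnuovo--Severi argument. If $F,F'$ are $n$-rulings, the Hodge index theorem gives $(F-F')^2\leq0$ and $4n^2\geq(2g-2)(F+F')^2$. Hence $0\leq F\cdot F'<1$. So $F-F'$ is isotropic and orthogonal to $C$, and therefore zero.

Everything is defined in terms of the lattice data. By Lemma \ref{lem:common}, it remains to consider the blow-up $\pi$ of a point of $D$, with exceptional class $e_0$. If $\pi^*G+ae_0$ is an $n$-ruling, then $G^2=a^2$ and $C\cdot G=n$. So $n^2\geq(2g-2)a^2$, and $a=0$.

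Next let $e=\pi^*G+ae_0$ belong to $\mathcal E$. Then $G\cdot F=0$, so $a^2-1=G^2\leq0$. If $a=\pm1$, then $G$ is a rational multiple of $F$. The class $F$ is primitive, because $K_X\cdot F=-2$ and $x^2+K_X\cdot x$ is even for every class $x$. So $n$ would divide $C\cdot e$, which is impossible. Hence $a=0$, and $\pi^*$ identifies the two sets $\mathcal E$. The intersections with the old polar components are unchanged, and a new component adds a zero column.
\end{proof}

\subsection{Curves with prescribed poles}

A \emph{level forest} of height $k$ is a rooted forest whose roots are at level $1$ and whose leaves are all at level $k$. Suppose that it has $n$ leaves, and let $m(v)$ be the number of leaves under the vertex $v$. Its cost is $\delta=\sum_vm(v)(n-m(v))$. Each level contributes the number of ordered pairs of leaves with different ancestors at that level. So $\delta$ is even and at most $kn^2$.

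\begin{prop}\label{prop:construction}
Consider a non-empty finite multiset of level forests with $n$ leaves, in which all $m(v)<n/2$, and let $\delta_a$ be their costs. There is an associated spectral curve whose genus is given by
$$
 2g-2=\sum_a\delta_a-2n .
$$
For fixed $n$ and $g>n^2+1$, different multisets give different types.
\end{prop}

\begin{proof}
Index the forests by distinct points $a\in\C$, let $k_a$ be their heights, and number the leaves of each from $1$ to $n$. Attach complex numbers to all vertices, linearly independent over $\Q$. Let $c_{a,i,j}$ be the number attached to the ancestor at level $j$ of the $i$'th leaf of the forest at $a$. Put
$$
 f_i(z)=\sum_a\sum_{j=1}^{k_a}c_{a,i,j}(z-a)^{j-k_a-1},\qquad C:\ \prod_{i=1}^n(\zeta-f_i(z))=1 .
$$
This is the spectral curve of the sum of $\diag(f_i)$ and a cyclic permutation matrix. Near $a$ all differences $f_i-f_{i'}$ tend to infinity. By Rouch\'e's theorem, $C$ has there $n$ unramified branches $\zeta=f_i(z)+O(1)$. Near $\infty$ its branches are $\zeta=\xi+R/(nz)+O(z^{-2})$, where $\xi^n=1$ and $R=\sum_{a,i}c_{a,i,k_a}$. In particular $C$ is reduced.

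A component of degree $l$ over the $z$-line contains $l$ of the branches over each point. The residue theorem for $\zeta\,\d z$ on this component says that a partial sum of the $c_{a,i,k_a}$ equals $lR/n$. By linear independence $l=n$. So $C$ is irreducible.

Let $Y$ be the ruled surface with fibre coordinate $\zeta\prod(z-a)^{k_a}$ over $\C$, and $\zeta$ near $z=\infty$. Its polar divisor is $2\sigma+\sum k_aF_a+2F_\infty$, and $C$ does not meet $\sigma$. The branches over $a$ are smooth and transverse to $F_a$. Separating them from the polar divisor takes $k_a$ rounds of blow-ups. The centres of the $j$'th round are the vertices $v$ of level $j$, with multiplicities $m(v)$, and their exceptional curves have polar multiplicity $k_a-j$. Over $\infty$ we get in the same way $n$ chains of height $2$, of total cost $2n(n-1)$. The genus formula now follows from (\ref{eq:cost}).

The classes with $e^2=K_X\cdot e=-1$ and $e\cdot F=0$ are the $e_p$ and the $F-e_p$. Thus $\mathcal E$ is the set of all $e_p$. We have $e_p\cdot D_k=-1$ if $D_k$ is the strict transform of $E_p$, and $e_p\cdot D_k=1$ if $p$ lies on $D_k$; the other entries vanish. So the incidence matrix tells the parent of each vertex, and which roots lie on the same fibre. Lemma \ref{lem:invariant} finishes the proof.
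\end{proof}

\section{Asymptotic number of types}\label{sec:count}

In this section we combine the above estimates. We write $L=\ln g$ and $\ell=\log^*g$.

\begin{thm}\label{thm:main}
As $g\to\infty$,
$$
 \ln N(g)\sim\frac{g\ln^2\ell}{2L\ell}.
$$
The lower bound is attained already by spectral curves that are unramified over all their poles.
\end{thm}

\begin{proof}
Fix a small $\varepsilon>0$. The lower bound rests on the following lemma, which we prove at the end.

\begin{lem}\label{lem:forests}
For large $g$ there are integers $n\sim2L/\ln\ell$ and $3\leq k\leq(1+\varepsilon)\ell$, and at least $g^2$ level forests of height $k$ with $n$ leaves in which all $m(v)<n/2$.
\end{lem}

Choose $r=\lfloor(2g-n^4)/(kn^2)\rfloor$ distinct forests from this family. Their total cost falls short of $2g-2+2n$ by an even number that is at least $n^4$. We make up the difference with two further forests. The one of height $1$ costs $2\binom n2$. The one of height $2$ with $n-1$ roots costs $2\bigl(2\binom n2-1\bigr)$. The halves of these costs are coprime and have product less than $n^4/2$, so suitable numbers of copies give exactly the missing cost. By Proposition \ref{prop:construction},
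$$
 \ln N(g)\geq\ln\binom{g^2}r\geq rL\geq\frac{1-o(1)}{1+\varepsilon}\cdot\frac{g\ln^2\ell}{2L\ell}.
$$

For the upper bound, we count the lattice data of the models $X\to Y$ of Proposition \ref{prop:minimal}. They are determined by the corresponding data on $Y$, and by the multiplicities of $C$ and of the polar components at each centre. If $Y=\PP$, then (\ref{eq:NF}) gives $9\mu^2\geq2g-2$. If $Y=\FF_e$, then $D_Y$ is the sum of a horizontal part $H$ with $H\cdot F=2$ and of $v\leq e+2$ fibres, counted with multiplicity. For large $g$ this leaves three cases.

\emph{Case 1: $2\mu>g^{1/3}$.} Here there are $O(g^{2/3})$ centres, and $\exp O(g^{1/3})$ possibilities for the data on $Y$. At most five polar components pass through a centre, namely three from $Y$ and two exceptional ones, each with multiplicity at most two at the centre. So each centre can be described in $g^{O(1)}$ ways. This case contributes $\exp O(g^{2/3}L)$ types.

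\emph{Case 2: $Y=\FF_e$, $n\leq g^{1/3}$ and $H$ is reduced.} Adjunction gives $p_a(H)=1-v$. As $H$ has at most two components, we get $v\leq2$, and the $\delta$-invariants of the singular points of $H$ have sum at most $2$. Since also $H\cdot F=2$, a bounded number of blow-ups at singular points of the support of $D_Y$ gives it simple normal crossings. Call the resulting surface $Y'$. After blowing up $X$ at points of $D$, we may assume that it arises from $Y'$ as in Section \ref{sec:trees}. There are $g^{O(1)}$ possibilities for the data on $Y'$, and $\sum m_p=O(g)$ by (\ref{eq:cost}).

The roots lying only on a horizontal component are terminal. Their multiplicities form at most two partitions of size $O(g)$, which gives $\exp O(\sqrt g)$ possibilities. The other roots lie on the boundedly many vertical polar components, or at the at most two nodes of $H$. So their multiplicities have sum $O(n)$. By Lemma \ref{lem:code} with $\beta=1/g$, a root of multiplicity $u$ carries one of $g^{O(u)}$ trees. This case contributes $\exp O(\sqrt g)$ types.

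\emph{Case 3: $Y=\FF_e$, $n\leq g^{1/3}$ and $H=2\sigma$.} Now $D_Y$ has the form (\ref{eq:double}). Up to $g^{O(1)}$ choices, the lattice data are determined by $n$ and the multiset of local structures. By (\ref{eq:cost}) these have total cost $2g-2+2n^2=(2+o(1))g$. For $0<\gamma\leq1$, formula (\ref{eq:multiset}) bounds the logarithm of the number of such multisets by
\begin{equation}\label{eq:chernoff}
 (2+o(1))\,\gamma g+\frac2\gamma\sum_{\delta\leq3g}T_n(\delta)e^{-\gamma\delta}.
\end{equation}
Take
$$
 \kappa=(1+\varepsilon)\frac{\ln\ell}{\sqrt\ell},\qquad\gamma=(1+\varepsilon)\frac{\kappa^2}{4L}.
$$
For $\delta<L$, Proposition \ref{prop:local} gives $T_n(\delta)\leq\exp O(\sqrt L)$. For $L\leq\delta\leq3g$ we have $|\log^*\delta-\ell|\leq1$, so it gives
$$
 T_n(\delta)e^{-\gamma\delta}\leq e^{\kappa\sqrt\delta-\gamma\delta}\leq e^{\kappa^2/(4\gamma)}=g^{1/(1+\varepsilon)} .
$$
For $\delta\geq L^5$ we even have $e^{\kappa\sqrt\delta-\gamma\delta}\leq1/g$. The second term of (\ref{eq:chernoff}) is therefore at most $L^{O(1)}g^{1/(1+\varepsilon)}$. Adding up the three cases,
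$$
 \ln N(g)\leq\bigl((1+\varepsilon)^3+o(1)\bigr)\frac{g\ln^2\ell}{2L\ell}.
$$
Letting $\varepsilon\to0$ proves the theorem, given the lemma.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:forests}]
By an \emph{$(s,h)$-family} we mean a set of at least $e^h$ pairwise non-isomorphic level forests of the same height, each with one root and $s$ leaves.

Let $j=\lfloor\varepsilon\ell\rfloor$ and $s_0=\lceil\ln\ell\rceil$. Take a chain of height $j$. At $s_0-1$ of the levels $2,\ldots,j$ let a side chain begin, which continues down to level $j$. The numbers of vertices at the various levels determine the chosen levels. So we obtain $\binom{j-1}{s_0-1}$ different forests, and hence an $(s_0,h_0)$-family with
$$
 h_0=(s_0-1)\ln\frac{j-1}{s_0-1}\sim s_0\ln\ell .
$$

An $(s,h)$-family has at least $(e^h/b)^b\geq e^{b(h-\sqrt h)}$ subsets with $b$ elements, for any integer $1\leq b\leq e^{\sqrt h}$. Placing a new root above each subset gives a $\bigl(bs,\,b(h-\sqrt h)\bigr)$-family. This step raises the height by one and multiplies $h/s$ by $1-h^{-1/2}$.

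With $b=\lfloor e^{\sqrt h}\rfloor$ the new value $h'$ is at least $e^{\sqrt h}$, so $\sqrt{h'}/4\geq\exp(\sqrt h/4)$. Hence at most $\ell$ such steps take $h$ from $h_0$ to $\ln^3L$ or more. In the last of these steps we use instead the least $b$ that achieves this. We reach an $(s,h)$-family of height $k\leq j+\ell$, with $\ln^3L\leq h\leq2\ln^3L$. The successive values of $h$ grow at least geometrically and $h_0\to\infty$, so we still have $h/s\sim\ln\ell$.

Finally let $b=\lceil2L/(h-\sqrt h)\rceil$. Then $3\leq b\leq e^{\sqrt h}$. The subsets with $b$ elements, taken without a new root, are at least $e^{2L}=g^2$ level forests. They have $n=bs\sim2L/\ln\ell$ leaves, and all $m(v)\leq s<n/2$.
\end{proof}

\begin{rk}
We do not prove that two curves of the same type are always connected by deformations, Nahm transformations, twists and M\"obius transformations. The lower bound holds for every equivalence relation at least as fine as that of Definition \ref{def:type}. The upper bound is a statement about types.
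\end{rk}

\section{Asymptotic number of Fuchsian spectral types}\label{sec:fuchs}

In this section we treat regular singularities, with the definitions of \cite{Osh}. A \emph{spectral type} of rank $n$ is a finite multiset of partitions $m_{a,1}\geq m_{a,2}\geq\cdots$ of $n$, each with at least two parts. Put
$$
 r_a=n-m_{a,1},\qquad\delta_a=n^2-\sum_im_{a,i}^2=nr_a+\sum_i(m_{a,1}-m_{a,i})m_{a,i}.
$$
The spectral type has index of rigidity $2-2g$, or $2g$ accessory parameters, if $\sum\delta_a=2g-2+2n^2$. For $g\geq2$ it is \emph{fundamental} if $\sum r_a\geq2n$, which says that no middle convolution lowers its rank. Let $N_0(g)$ be the number of fundamental spectral types with $2g$ accessory parameters.

We use two known results. Oshima \cite{Osh} proved that the rank of a fundamental spectral type is at most $3|2-2g|+6=6g$. By Hardy and Ramanujan \cite{HR}, the number $P(n)$ of partitions of $n$ satisfies $\ln P(n)\sim A\sqrt n$, where $A=\pi\sqrt{2/3}$.

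\begin{thm}\label{thm:fuchs}
As $g\to\infty$,
$$
 \ln N_0(g)\sim\fr{3\pi^4}{32}\cdot\frac g{\ln^3g}.
$$
\end{thm}

\begin{proof}
Again let $L=\ln g$, and note that $3\pi^4/32=27A^4/128$.

For the lower bound, take $n=\lceil(4L/3A)^2\rceil$, so that $P(n)=g^{4/3+o(1)}$. Choose $r=\lfloor(2g-n^4)/n^2\rfloor$ distinct partitions other than $(n)$, $(1^n)$ and $(2,1^{n-2})$. Every $\delta_a$ is even and at most $n^2$. For the last two excluded partitions, $\delta_a/2$ takes the coprime values $\binom n2$ and $\binom n2-1$. So we can add copies of them until $\sum\delta_a=2g-2+2n^2$. The result is fundamental because $r\geq2n$. Hence
$$
 \ln N_0(g)\geq r\ln\frac{P(n)-3}r\geq\Bigl(\frac13-o(1)\Bigr)\frac{2gL}{n^2}=\Bigl(\frac{27A^4}{128}-o(1)\Bigr)\frac g{L^3}.
$$

For the upper bound, suppose first that $g^{1/3}<n\leq6g$. We have
$$
 2g-2=n\Bigl(\sum_ar_a-2n\Bigr)+\sum_{a,i}(m_{a,1}-m_{a,i})m_{a,i},
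$$
and all terms on the right are non-negative. So at most $6+6g^{1/3}$ partitions have $r_a>n/3$, and each of them can be chosen in $\exp O(\sqrt g)$ ways. A partition with $r_a\leq n/3$ contributes at least $nr_a/3$ to the last sum, so these $r_a$ add up to at most $6g^{2/3}$. Such a partition is determined by a composition of $r_a$, so all of them together can be chosen in $\exp O(g^{2/3})$ ways. These ranks contribute $\exp O(g^{5/6})$ spectral types.

Now let $n\leq g^{1/3}$, and let $P_n(\delta)$ be the number of partitions of $n$ with $\delta_a=\delta>0$. For such a partition $n\leq\delta$. Given $\varepsilon>0$, it has at most $1/\varepsilon$ parts larger than $\varepsilon n$. If the other parts have sum $t$, then $\delta\geq(1-\varepsilon)nt\geq(1-\varepsilon)t^2$. It follows that $\ln P_n(\delta)\leq(A+o(1))\delta^{1/4}$ as $\delta\to\infty$, uniformly in $n$.

We apply (\ref{eq:chernoff}) with $P_n$ in place of $T_n$, and with
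$$
 A'=(1+\varepsilon)A,\qquad\gamma=(1+\varepsilon)^3\,\frac{27A'^4}{256L^3}.
$$
The maximum of $A'\delta^{1/4}-\gamma\delta$ is $L/(1+\varepsilon)$, and this function is less than $-L$ for $\delta\geq L^5$. So the second term of (\ref{eq:chernoff}) is again at most $L^{O(1)}g^{1/(1+\varepsilon)}$, and
$$
 \ln N_0(g)\leq\bigl((1+\varepsilon)^7+o(1)\bigr)\frac{27A^4}{128}\cdot\frac g{L^3}.
$$
Letting $\varepsilon\to0$ completes the proof.
\end{proof}

\end{document}
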